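# A short proof that PI Artin–Schelter regular algebras of dimension at most three are unique factorization rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wu proved that noetherian PI Artin–Schelter regular algebras of dimension at most three are unique factorization rings. We give a short, elementary proof. A count of projective dimensions in one four-term exact sequence shows that every nonzero graded ideal has a greatest common divisor. The classical arguments of Euclid and Gauss then finish the proof. We use no class groups, local cohomology, dualizing complexes, homological homogeneity or Azumaya algebras.

## 1. Introduction

Let $k$ be any field. A graded algebra $A=\bigoplus_{i\ge0}A_i$ with $A_0=k$ is *Artin–Schelter (AS) regular of dimension $d$* if it has global dimension $d$, and $\operatorname{Ext}^i_A(k,A)$ is zero for $i\ne d$ and one-dimensional for $i=d$. We do not assume that $A$ is generated in degree one. "Noetherian" and "ideal" mean two-sided.

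An element $a$ is *normal* if $aA=Aa$. A *prime element* is a nonzero normal element $p$ such that $pA$ is a prime ideal. Following Chatters and Jordan [CJ], a prime noetherian ring is a *unique factorization ring* (UFR) if every nonzero prime ideal contains a prime element.

**Main Theorem** (Liu–Wu [LW]). *Every noetherian PI AS-regular algebra of dimension at most $3$ is a UFR.*

### Previous work

Stafford and Zhang [SZ] showed that noetherian PI AS-regular algebras of any dimension are domains and maximal orders. Braun and Hajarnavis [BH] verified unique factorization for two examples of dimension three, which motivated [LW]. In dimension two, reflexive graded ideals are easily seen to be principal; compare [KZ, Lemma 3.14]. To my knowledge, the proof in [LW] is the only previous proof of the Main Theorem.

### What is new

The contribution of this note is a simpler proof. Like [LW], we start from the Stafford–Zhang theorem, and we show that a module is free by proving that it has no self-extensions. Each of the three substantial steps of [LW] is replaced by a short direct argument.

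| Step | In [LW] | Here |
|---|---|---|
| The self-extension module has finite length | Homological homogeneity, and the Brown–Hajarnavis theorem on global dimensions of central localizations | The definition of AS-regularity (Lemma 1) |
| It vanishes | A lemma relating Ext to local cohomology over the centre, and the Yekutieli–Zhang comparison with local cohomology over $A$ | Its projective dimension is at most $2$, by sequence (3) |
| Passage from graded ideals to all primes | Divisor and class groups of maximal orders, Akalan's criterion, and the Azumaya property and class group of the graded quotient ring | Euclid's lemma, the division algorithm and Gauss's lemma (Section 4) |

The main idea is to resolve a bimodule as a *left* module and then measure its self-extensions as a *right* module. The centre then plays no part in the homological argument. As a by-product we obtain a criterion for unique factorization without a polynomial identity (Section 5), which is not needed for the Main Theorem.

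Two ingredients have classical models. Proving freeness in dimension three from the depth of an endomorphism ring goes back to Auslander and Goldman [AG, §4]; see [IR, §8] for module-finite algebras. The last step of Section 4 is the argument of Nagata's factoriality criterion [N], a noncommutative form of which appears in [LLR].

## 2. Setup

In Sections 2–4, $A$ is a noetherian PI AS-regular algebra of dimension $d\le3$, and $\mathfrak m=A_{\ge1}$.

We use the following textbook facts. Each $A_i$ is finite-dimensional. A nonzero finitely generated graded left module $M$ satisfies $\mathfrak mM\ne M$. It has a minimal graded free resolution, whose terms have finite rank and whose matrices have entries in $\mathfrak m$. The length of this resolution is $\operatorname{pd}M=\max\{i:\operatorname{Tor}_i^A(k,M)\neq0\}$. We suppress degree shifts.

Our only other input is the following result, which holds in all dimensions.

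**Theorem** (Stafford–Zhang [SZ, Corollary 1.2]). *A noetherian connected graded PI algebra of finite global dimension is a domain, is a maximal order in its quotient division ring $Q$, and is a finitely generated module over its centre $Z$.*

We use the maximal order property in its usual form [MR, 5.1.4]:

> **(M)** If $X$ is a nonzero ideal of $A$, and $q\in Q$ satisfies $qX\subseteq X$ or $Xq\subseteq X$, then $q\in A$.

The centre $Z$ is a graded subalgebra. Let $S$ be the set of its nonzero homogeneous elements, and put $G=AS^{-1}\subseteq Q$. This is a $\mathbb Z$-graded ring, and:

> **(G)** Every nonzero homogeneous element of $G$ is a unit of $G$.

Indeed, let $0\ne x\in A$ be homogeneous. A monic equation of least degree for $x$ over $Z$ has nonzero constant term, so $xA\cap Z\ne0$. This intersection is graded, so $xy=s$ for some $y\in A$ and $s\in S$. Thus $x^{-1}=ys^{-1}\in G$.

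Finally, a nonzero $a\in A$ is normal exactly when $aAa^{-1}=A$. Hence, if $a,b\in A$ are nonzero and two of $a$, $b$, $ab$ are normal, then so is the third.

## 3. Greatest common divisors

The first lemma is standard. We include its proof for completeness.

**Lemma 1.** *Suppose $d=3$.*

(a) *A nonzero finite-dimensional graded right module $T$ has projective dimension $3$.*

(b) *For every finitely generated graded left module $N$, the space $\operatorname{Ext}^3_A(N,A)$ is finite-dimensional.*

*Proof.* Let $L_\bullet$ be the minimal free resolution of the left module $k$. It has length $3$, so $\operatorname{Tor}_3^A(k,k)\ne0$.

(a) The top degree of $T$ contains a submodule isomorphic to $k$. The functor $\operatorname{Tor}^A_3(-,k)$ is left exact, so $\operatorname{Tor}^A_3(T,k)\ne0$.

(b) By AS-regularity, the dual complex $0\to L_0^*\to L_1^*\to L_2^*\to L_3^*$ is a free resolution of the right module $k$. So for every left module $M$,
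$$\operatorname{Tor}_3^A(k,M)\cong\ker(L_0^*\otimes_AM\to L_1^*\otimes_AM)\cong\operatorname{Hom}_A(k,M).$$
Let $N'$ be the largest finite-dimensional graded submodule of $N$. Then $\operatorname{Hom}_A(k,N/N')=0$, so $\operatorname{pd}(N/N')\le2$. Hence $\operatorname{Ext}^3_A(N,A)$ embeds in $\operatorname{Ext}^3_A(N',A)$. The latter is finite-dimensional because $N'$ has a finite filtration with factors $k$. ∎

For a nonzero ideal $X$, put $X^{-1}=\{q\in Q: Xq\subseteq A\}$. The element $a$ in the next proposition is the greatest common divisor of $X$.

**Proposition 2.** *If $X$ is a nonzero graded ideal, then $X^{-1}=Aa^{-1}$ for some nonzero homogeneous normal element $a\in A$.*

*Proof.* Put $I=X^{-1}$.

*Step 1: $I$ is a second syzygy on both sides.* By (M),
$$I=\{q\in Q:XqX\subseteq X\}=\{q\in Q:qX\subseteq A\}.$$
So $I$ is an $A$-bimodule containing $A$. For any homogeneous $0\ne x\in X$ we have $I\subseteq x^{-1}A\subseteq G$. Since $X$ is graded, so is $I$.

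Every homomorphism from a nonzero left $A$-submodule of $Q$ to $Q$ is right multiplication by a unique element of $Q$, as one sees by applying $Q\otimes_A-$. The same holds with the sides exchanged. Thus
$${}_AI\cong\operatorname{Hom}(X_A,A_A),\qquad I_A\cong\operatorname{Hom}({}_AX,{}_AA).$$
Dualizing a finite graded presentation of $X_A$ gives an exact sequence $0\to I\to F\to F'\to N\to0$ of finitely generated graded left modules, with $F$ and $F'$ free. Dualizing a presentation of ${}_AX$ gives a similar sequence of right modules. If $d\le2$, it follows that ${}_AI$ is free, and we go to Step 3. If $d=3$, we obtain, using Lemma 1(b),
$$\operatorname{pd}{}_AI\le1,\qquad \operatorname{pd}I_A\le1,\qquad \dim_k\operatorname{Ext}^1_A({}_AI,A)=\dim_k\operatorname{Ext}^3_A(N,A)<\infty.\tag{1}$$

*Step 2: ${}_AI$ is free when $d=3$.* If $q\in Q$ and $Iq\subseteq I$, then $(XI)q\subseteq XI$. Since $XI$ is a nonzero ideal of $A$, (M) gives $q\in A$. Therefore
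$$\operatorname{Hom}_A({}_AI,{}_AI)\cong A\quad\text{as right $A$-modules.}\tag{2}$$

Let $0\to A^{n}\to A^{m}\to I\to0$ be the minimal free resolution of ${}_AI$. Apply $\operatorname{Hom}_A(-,I)$. Because $I$ is a bimodule, the result is an exact sequence of graded *right* modules, which by (2) reads
$$0\longrightarrow A\longrightarrow I^{\oplus m}\xrightarrow{\ \varphi\ }I^{\oplus n}\longrightarrow T\longrightarrow0.\tag{3}$$
Here $T=\operatorname{coker}\varphi$, and $\varphi$ is left multiplication on columns by a matrix with entries in $\mathfrak m$.

The same matrix, acting on columns over $A$, has cokernel $\operatorname{Ext}^1_A({}_AI,A)$. Hence $T\cong\operatorname{Ext}^1_A({}_AI,A)\otimes_AI$. This is finite-dimensional by (1), since ${}_AI$ is finitely generated.

On the other hand, $\operatorname{pd}I_A\le1$. So (3) gives $\operatorname{pd}(\operatorname{im}\varphi)\le1$, and then $\operatorname{pd}T\le2$. By Lemma 1(a), $T=0$.

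Thus $I^{\oplus n}=\operatorname{im}\varphi\subseteq(\mathfrak mI)^{\oplus n}$. Since $\mathfrak mI\ne I$, this forces $n=0$, so ${}_AI$ is free.

*Step 3: the generator.* Any two elements of $Q$ are left linearly dependent over $A$. So $I=Au$ for a single nonzero homogeneous $u\in G$. Now $uA\subseteq I=Au$, and the two sides have the same finite dimension in each degree. Hence $uA=Au$. Since $1\in Au$, the element $a=u^{-1}$ lies in $A$, and it is homogeneous and normal. ∎

## 4. Proof of the Main Theorem

**Lemma 3.** *Every nonzero homogeneous normal element $p$ of positive degree is a product of homogeneous prime elements.*

*Proof.* By induction on the degree, we may assume that $p$ is not a product of two homogeneous normal elements of positive degree. We show that $pA$ is prime.

Primeness of a graded ideal can be tested on graded ideals, by passing to leading terms in the quotient ring. So let $X,Y$ be graded ideals with $X\supsetneq pA$ and $XY\subseteq pA$. We must show that $Y\subseteq pA$.

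Write $X^{-1}=Aa^{-1}$ as in Proposition 2. Then $X\subseteq Aa$, so $p=ba$ with $b$ homogeneous and normal. The element $b$ is not a scalar, since $Ap\subsetneq X\subseteq Aa$. Hence $a$ is a scalar, and $X^{-1}=A$. Now $XYp^{-1}\subseteq A$ gives $Yp^{-1}\subseteq X^{-1}=A$, as required. ∎

*Proof of the Main Theorem.* We know that $A$ is a noetherian domain. Let $P$ be a nonzero prime ideal. If $P$ contains some $s\in S$, then $s$ has positive degree. By Lemma 3, $s$ is a product of prime elements. As these are normal, $P$ contains one of them, and we are done.

So assume that $P\cap S=\varnothing$. Then $PG=PS^{-1}$ is an ideal of $G$, and $PG\cap A=P$ because $P$ is prime. We show that $P$ itself is generated by a normal element.

*Step 1: $PG=cG$ for a central element $c$ of $G$.* The *width* of a nonzero element of $G$ is its top degree minus its bottom degree. Choose $0\ne c\in PG$ of least width $w$. By (G), we may assume that $c=1+c_1+\dots+c_w$ with $c_i\in G_i$.

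For homogeneous $0\neq g\in G$, the element $gcg^{-1}-c\in PG$ has components only in degrees $1,\dots,w$, so it is zero. Thus $c$ is central.

If $0\ne y\in PG$ has lowest component $g$, then $y-cg$ is zero or has smaller width than $y$. By induction on the width, $y\in cG$.

*Step 2: $P$ is principal.* Choose $s\in S$ with $cs\in A$. Then $cs$ is a normal element of $A$ that generates $PG$. Among all normal $a\in A$ with $aG=PG$, choose one of least top degree.

Let $p$ be a homogeneous prime element. Then $a\notin Ap$, since otherwise $ap^{-1}\in A$ would be a normal generator of $PG$ of smaller top degree. It follows that
$$x\in A,\quad xp\in aA\quad\Longrightarrow\quad x\in aA.\tag{4}$$
Indeed, if $xp=ay$ with $y\in A$, then $aAy=Aay\subseteq Ap$. Since $Ap$ is prime and $a\notin Ap$, we get $y\in Ap$. Cancelling $p$ gives $x\in aA$.

Now let $x\in P$. Since $x\in aG$, we have $xt\in aA$ for some $t\in S$. By Lemma 3, $t$ is a scalar or a product of homogeneous prime elements. Removing these one at a time by (4) gives $x\in aA$. Therefore
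$$P\subseteq aA\subseteq PG\cap A=P.$$
So $P=aA$, and $a$ is a prime element in $P$. ∎

## 5. A by-product without the polynomial identity

Liu and Wu ask whether every noetherian AS-regular algebra of dimension three is a UFR. We do not settle this. For maximal orders, however, the same proof reduces the question to the existence of enough normal elements.

**Corollary 4.** *Let $A$ be a noetherian AS-regular algebra of dimension at most $3$ that is a domain and a maximal order. Then $A$ is a UFR if and only if every nonzero graded ideal contains a nonzero homogeneous normal element.*

*Proof.* Suppose that $A$ is a UFR. Every nonzero ideal contains a product of nonzero prime ideals, and hence a nonzero normal element. The top component of that element is normal, because $A$ is a domain. If the ideal is graded, it contains this component.

Conversely, suppose that the condition holds. The nonzero homogeneous elements form an Ore set, because for any two of them $xA\cap yA$ and $Ax\cap Ay$ are nonzero and graded. Let $G\subseteq Q$ now be the localization at this set, and let $S$ be the set of nonzero homogeneous normal elements. Then (M) and (G) hold, so Lemma 1, Proposition 2 and Lemma 3 hold with the same proofs.

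By hypothesis, every ideal containing a nonzero homogeneous element meets $S$. A prime ideal that meets $S$ contains a prime element, as before. So let $P$ be a nonzero prime ideal with no nonzero homogeneous element. Then $PG$ is an ideal of $G$ and $PG\cap A=P$, by the correspondence of primes under Ore localization of a noetherian ring [MR, 2.1.16].

Steps 1 and 2 of Section 4 now apply, provided that the denominators $s$ and $t$ can be chosen in $S$. Consider the ideals
$$\{y\in A:cy\in A\}\qquad\text{and}\qquad\{y\in A:Py\subseteq aA\}.$$
The first contains a homogeneous right denominator of $c$. The second contains a common homogeneous right denominator of $a^{-1}x_1,\dots,a^{-1}x_r$, where $P=\sum Ax_i$. So both ideals meet $S$, as required. ∎
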